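\documentclass[nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Generator-independent limits on cross-sectional uncertainty in sensitivity studies of DUNE and T2HK}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The appearance measurements of DUNE and T2HK need an electron-neutrino cross section, while precise data will come mostly from muon neutrinos. The resulting uncertainty is usually estimated by comparing a few event generators. In this article we bound it over all nuclear models, using only lepton universality, Lorentz covariance and positivity at lowest electroweak order. We first prove an exact identity: for any target and hadronic final state, the $\nu_e$ cross section equals one spin component of the $\nu_\mu$ cross section at a shifted neutrino energy. We then determine the complete set of $\nu_e$ cross sections compatible with a given unpolarized $\nu_\mu$ cross section. It has two bounded parameters at each energy and momentum transfer, and only one for an isoscalar target. From this set we derive lower bounds on the sensitivity to CP violation, the mass hierarchy and the octant. For a free-nucleon quasi-elastic benchmark with exact muon data and isospin symmetry, $\sigma_{\nu_e}/\sigma_{\bar\nu_e}$ at the T2HK peak energy can move only between about $-0.1\%$ and $+1.2\%$.
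\end{abstract}
\maketitle

\section{Introduction}

Three-flavor oscillations are described by three mixing angles, two mass-squared differences and the phase $\delta_{CP}$. Most of these are now well measured. DUNE and T2HK are designed to settle three remaining questions: (i) whether $\delta_{CP}$ differs from $0$ and $\pi$, (ii) whether the mass hierarchy is normal or inverted, and (iii) whether $\theta_{23}$ lies in the lower or the higher octant. All three rely on the rates of $\nu_e$ and $\bar\nu_e$ appearance.

These rates contain the neutrino-nucleus cross section, which cannot yet be computed to the required accuracy \cite{Dolan}. Devi, Singh and Potukuchi \cite{Devi} evaluated the three sensitivities with GENIE, NuWro and GiBUU and found differences of about $1\sigma$ for CP violation, up to $6\sigma$ for the hierarchy and up to $4\sigma$ for the octant. More recent models are compared for DUNE in Ref.~\cite{PuhanEtAl}. Precise $\nu_\mu$ measurements can remove much of this spread, but they leave the flavor ratio $\sigma_{\nu_e}/\sigma_{\nu_\mu}$ open \cite{HMS,CHKW}. That ratio has been studied in three ways. The first is to vary form factors or nuclear models \cite{Day,Dieminger,Puhan}, which gives the spread within a chosen list. The second is to give up lepton universality and let the ratio be a smooth function limited only by data. Pinheiro and Urrea \cite{PU} find that this costs nearly $3\sigma$ of CP sensitivity at DUNE and $4\sigma$ at T2HK, most of which a dedicated measurement including $\nu_e$ would restore. The third is to learn the structure functions from muon and electron events at the near detector. Hackett et al.\ \cite{Hackett} show that this passes a closure test on a toy model, and note that some structure functions remain degenerate. None of these approaches says how far the $\nu_e$ cross section can move in an arbitrary nuclear model that reproduces the muon data.

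In this paper we answer that question exactly and convert the answer into bounds on the three sensitivities. Several ingredients are old. The quadratic energy dependence at fixed momentum transfer goes back to Lee and Yang \cite{LY,LS} and underlies the low-$\nu$ flux method \cite{Bodek}. Positivity conditions on the hadronic tensor are classical \cite{DdR,LS}, and Bourrely, Soffer and Teryaev used them to restrict the $\tau$ polarization \cite{BST}. Splitting a massive momentum into two null vectors, with the spin quantized along the beam, is a standard device \cite{KS,MP}. To our knowledge, the flavor identity, the complete description of the residual freedom and the sensitivity bounds are new. All results are analytic. The numerical illustrations are hand evaluations of closed formulas, and no simulation is used.

The paper is arranged as follows. Section~\ref{sec2} derives the relations between the $\nu_\mu$ and $\nu_e$ cross sections. Section~\ref{sec3} evaluates them at T2HK and DUNE energies. Section~\ref{sec4} treats the CP, hierarchy and octant sensitivities, and Section~\ref{sec5} gives the conclusions.

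\section{Cross-section tools: universality, covariance and positivity}
\label{sec2}

We work at lowest electroweak order, with the target at rest, $m_e=0$ and $m_\mu=m$. The neutrino has momentum $k=En$, with $n=(1,0,0,1)$, and the charged lepton has momentum $k'$. The transfer $q=k-k'$ has energy $\omega\ge0$, three-momentum of modulus $q_3$, and $Q^2=q_3^2-\omega^2$. For either flavor,
\begin{equation}
d\sigma=\frac{C}{E}\,L^{\mu\nu}(k,k')\,W_{\mu\nu}(q)\,\frac{d^3k'}{E'},\qquad
L^{\mu\nu}(k,k')=k^\mu k'^\nu+k'^\mu k^\nu-g^{\mu\nu}k\cdot k'\pm i\epsilon^{\mu\nu\alpha\beta}k_\alpha k'_\beta ,
\label{master}
\end{equation}
where $C$ is a constant and the sign distinguishes neutrinos from antineutrinos. The hadronic tensor is
\begin{equation}
W_{\mu\nu}(q)=\sum_X w(X)\,\langle A|J^\dagger_\mu|X\rangle\langle X|J_\nu|A\rangle\,\delta^4(P_A+q-P_X).
\end{equation}
The weight $w(X)\ge0$ selects hadronic final states, for example those with no pions or with a given visible energy. The tensor includes every initial-state correlation, multi-nucleon current and final-state interaction. It is Hermitian, positive semidefinite and the same for both flavors. By a \emph{nuclear model} we mean any covariant tensor with these properties. We obtain three results, under increasingly strong symmetry assumptions.

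\begin{itemize}

\item \textbf{Any target and any final state.} Describe the lepton by its momentum $\vec p_T$ transverse to the beam and by $p^-=n\cdot k'=E'-k'_z$. Write $S_\ell(E)=d\sigma_\ell/d^2p_T\,dp^-$.

\textbf{Theorem 1.} \emph{At equal $\vec p_T$ and $p^-$, and for every $w$,}
\begin{equation}
S_\mu(E+\Delta)=S_e(E)+\frac{Cm^2}{(p^-)^2}\,n^\mu n^\nu W_{\mu\nu}(q),\qquad \Delta=\frac{m^2}{2p^-},
\label{identity}
\end{equation}
\emph{and both reactions have the same $q$. The last term is nonnegative. Moreover, $S_e(E)$ is exactly the part of $S_\mu(E+\Delta)$ in which the $\mu^-$ spin points along the neutrino direction in the muon rest frame. For $\mu^+$ the spin is reversed.}

\emph{Proof.} On the mass shell, $E'+k'_z=(p_T^2+m_\ell^2)/p^-$. At equal $\vec p_T$ and $p^-$ this gives $k'_\mu=k'_e+\Delta n$, where the subscript denotes flavor. Hence $(E+\Delta)n-k'_\mu=En-k'_e$, so $q$ and $W$ are the same. Since $d^3k'/E'=d^2p_T\,dp^-/p^-$ and $L$ is bilinear, Eq.~\eqref{master} reads $S_\ell=(C/p^-)\,L(n,k'_\ell)\cdot W$. Now
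\[
L(n,k'_\mu)=L(n,k'_e)+\Delta\,L(n,n),\qquad L^{\mu\nu}(n,n)=2n^\mu n^\nu ,
\]
which proves Eq.~\eqref{identity}.

For a $\mu^-$ with spin vector $s$, the chiral projectors replace $k'$ in $L$ by $(k'-ms)/2$. For a $\mu^+$ they give $(k'+ms)/2$. The vector $s=mn/p^--k'_\mu/m$ obeys $s\cdot k'_\mu=0$ and $s^2=-1$, and points along the neutrino in the muon rest frame. It gives $(k'_\mu-ms)/2=k'_e$. $\square$

For the electron reaction $Q^2=2Ep^-$. The muon-neutrino energy is therefore
\begin{equation}
E+\Delta=(1+\lambda)E,\qquad \lambda=m^2/Q^2 .
\end{equation}
Because $Q^2=p_T^2+p^-(2\omega+p^-)>0$, this map between the two phase spaces is one-to-one. In particular, it covers the region that only $\nu_e$ can reach at fixed energy, to which DUNE assigns a $100\%$ variation \cite{Puhan}.

For any flux $\Phi\ge0$ and any efficiency $\varepsilon(\vec p_T,p^-)\ge0$, Eq.~\eqref{identity} implies
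\begin{equation}
\int dE\,d^2p_T\,dp^-\;\varepsilon\,\Phi(E)\,S_e(E)\;\le\;\int dE\,d^2p_T\,dp^-\;\varepsilon\,\Phi\!\left(E-\frac{m^2}{2p^-}\right)S_\mu(E).
\end{equation}
Thus a muon rate in a shifted flux is a ceiling on the appearance rate. The shift depends only on the measured muon momentum, so no neutrino-energy reconstruction is involved.

\item \textbf{Unpolarized target.} Let the target be unpolarized and $w$ invariant under rotations, as it is for multiplicities and visible energy. Fix $(\omega,q_3)$ and define
\begin{equation}
c=\frac{2E-\omega}{q_3}\ge1,\qquad x=\frac{c+1}{2},\qquad y=\frac{c-1}{2}.
\end{equation}
Define the reduced cross sections $F$ and $M$ by
\begin{equation}
\frac{d\sigma_e(E)}{d\omega\,dq_3}=\frac{\pi Cq_3Q^2}{E^2}\,F,\qquad
\frac{d\sigma_\mu\big((1+\lambda)E\big)}{d\omega\,dq_3}=\frac{\pi Cq_3Q^2}{(1+\lambda)E^2}\,M .
\label{FM}
\end{equation}
We show below that $M=x^2M_++y^2M_-+xyM_0$, with coefficients independent of $E$. Muon data at three energies above threshold therefore fix $M_\pm$ and $M_0$, and further energies add nothing. Put
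\begin{equation}
Y=\frac{M_0-\lambda(M_++M_-)}{1+\lambda},\qquad F_0=x^2M_++y^2M_-+xyY .
\end{equation}

\textbf{Theorem 2.} \emph{The $\nu_e$ cross sections of the nuclear models that reproduce $M$ are exactly}
\begin{equation}
F=F_0-x\,u_++y\,u_- ,
\label{main}
\end{equation}
\emph{where $u_\pm$ do not depend on $E$ and range over the compact convex region}
\begin{equation}
0\le u_\pm\le M_\pm,\qquad \big[\lambda Y-(1-\lambda)(u_++u_-)\big]^2\le4u_+u_- .
\label{region}
\end{equation}
\emph{The same statement holds separately for antineutrinos.}

\emph{Proof.} Boost along $\vec q$ to the frame where $q=(0,0,0,Q)$. For the electron reaction,
\[
k=\tfrac{Q}{2}\big(c,\sqrt{c^2-1},0,1\big),\qquad k'_e=\tfrac{Q}{2}\big(c,\sqrt{c^2-1},0,-1\big).
\]
Invariance under rotations about $\vec q$ splits $W$ into two blocks. The transverse block is diagonal in helicity, with eigenvalues $t_+/2$ and $t_-/2$. The time-longitudinal block has a real part with diagonal entries $W_L,W_S$ and off-diagonal entry $W_{LS}$. Its imaginary part drops out, because $k$ and $k'$ have equal transverse components. We write $t_0=4W_L$.

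The components of $L(k,k'_e)$ that we need are
\[
L^{00}=\tfrac{Q^2}{2}(c^2-1),\quad L^{03}=L^{33}=0,\quad L^{11}+L^{22}=\tfrac{Q^2}{2}(c^2+1),\quad L^{12}=\pm\tfrac{i}{2}Q^2c .
\]
After the azimuthal integration, $d^3k'/E'=2\pi(q_3/E)\,d\omega\,dq_3$. Labeling the helicities to suit the beam, we obtain
\begin{equation}
F=x^2t_++y^2t_-+xy\,t_0 .
\label{F}
\end{equation}
The muon reaction has momenta $(1+\lambda)k$ and $k'_e+\lambda k$. Bilinearity gives $M=F+\lambda K$, with
\begin{equation}
K=\frac{4}{Q^2}\,k^\mu k^\nu W_{\mu\nu}=xy(t_++t_-)+c^2W_L+2cW_{LS}+W_S .
\end{equation}
Define $u_\pm=\lambda(W_L\pm2W_{LS}+W_S)$. Using $c=x+y$ and $1=x-y$,
\begin{equation}
\lambda\,(c^2W_L+2cW_{LS}+W_S)=x^2u_++y^2u_-+xy\,(\lambda t_0-u_+-u_-).
\label{block}
\end{equation}
So $M$ has the stated form, with $M_\pm=t_\pm+u_\pm$ and $M_0=(1+\lambda)t_0+\lambda(t_++t_-)-u_+-u_-$. The polynomials $x^2$, $y^2$ and $xy$ in $c$ are linearly independent. Reproducing $M$ is therefore equivalent to
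\begin{equation}
t_\pm=M_\pm-u_\pm,\qquad t_0=Y+u_++u_- .
\label{solve}
\end{equation}
Inserting this in Eq.~\eqref{F} and using $x-y=1$ gives Eq.~\eqref{main}.

Positivity of the transverse block means $t_\pm\ge0$. Positivity of the other block means that the right side of Eq.~\eqref{block} is a nonnegative quadratic form in $(x,y)$, that is, $u_\pm\ge0$ and $(\lambda t_0-u_+-u_-)^2\le4u_+u_-$. With Eq.~\eqref{solve}, these are the conditions \eqref{region}.

Conversely, each point of the region defines, through Eqs.~\eqref{block} and \eqref{solve}, a positive rotation-invariant tensor with the given $M$. The region is bounded, and it is the preimage of the cone of positive matrices under an affine map. Hence it is compact and convex. $\square$

The allowed values of $F$ fill an interval, whose ends have a closed form in the cases we need. Let $\lambda<1$, $Y>0$ and $r=\sqrt{\lambda(2-\lambda)}$, and define
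\begin{equation}
b_\pm(u)=\frac{\Big(\sqrt u\pm\sqrt{r^2u+\lambda(1-\lambda)Y}\Big)^2}{(1-\lambda)^2},\qquad
U_\pm=\min\big\{M_\pm,\;b_+(M_\mp)\big\}.
\end{equation}
If $cr\ge1$, then
\begin{equation}
F_{\min}=F_0-xU_++y\,b_-(U_+),\qquad F_{\max}=F_0+yU_--x\,b_-(U_-).
\label{ends}
\end{equation}
To see this, solve the quadratic condition in Eq.~\eqref{region}. It reads $b_-(u_-)\le u_+\le b_+(u_-)$, or the same with $u_+$ and $u_-$ exchanged. Since $b_+$ increases, $U_\pm$ is the largest allowed value of $u_\pm$. The function $\sqrt{r^2u^2+\lambda(1-\lambda)Yu}$ has slope at least $r$, and $(1-\lambda)^2=1-r^2$. Expanding the square in $b_-$ then gives $b_-'\le(1-r)/(1+r)\le y/x$. Hence $xu-yb_-(u)$ and $yu-xb_-(u)$ are both nondecreasing, and Eq.~\eqref{ends} follows.

\item \textbf{Isoscalar target.} Suppose now that neutrinos and antineutrinos probe the same tensor. This holds for an isoscalar nucleus in the limit of exact isospin symmetry, with mirror selections in the two beams. Bars denote antineutrino quantities, and primes denote a second model.

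\textbf{Theorem 3.} \emph{The isoscalar models that have the same $\nu_\mu$ and $\bar\nu_\mu$ cross sections as a given one are exactly those with}
\begin{equation}
F'-F=\bar F'-\bar F=-v,\qquad v\le\min(t_+,t_-),\qquad
\begin{pmatrix}W_L+\frac v2&W_{LS}\\ W_{LS}&W_S+\frac{2-\lambda}{2\lambda}\,v\end{pmatrix}\succeq0 ,
\label{iso}
\end{equation}
\emph{where $v$ does not depend on $E$. In particular, muon data fix $\sigma_{\nu_e}-\sigma_{\bar\nu_e}$ exactly, and}
\begin{equation}
-\min(t_+,t_-)\;\le\;F'-F\;\le\;2\min\Big\{W_L,\;\frac{\lambda W_S}{2-\lambda}\Big\}.
\label{isoband}
\end{equation}
\emph{The second entry on the right is omitted if $\lambda\ge2$. Both ends are attained if $W_{LS}=0$ and $\lambda<2$.}

\emph{Proof.} Reversing the sign in $L$ exchanges $t_+$ and $t_-$. Thus $\bar M_\pm=t_\mp+u_\pm$ and $\bar Y=Y$, and the data fix $u_+-u_-=M_+-\bar M_-$. The only freedom left is
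\[
u'_\pm=u_\pm+v,\qquad t'_\pm=t_\pm-v,\qquad t'_0=t_0+2v,
\]
which does leave both muon cross sections unchanged. Equation~\eqref{main} gives $F'-F=\bar F'-\bar F=-(x-y)v=-v$. The definitions of $t_0$ and $u_\pm$ give $W'_L=W_L+v/2$, $W'_{LS}=W_{LS}$ and $W'_S=W_S+v/\lambda-v/2$. Positivity is then Eq.~\eqref{iso}, and its diagonal entries give Eq.~\eqref{isoband}. $\square$

\end{itemize}

Two consequences need no nuclear input at all. By Eq.~\eqref{solve}, the sum $t_++t_-+t_0$ is fixed by muon data, and Eq.~\eqref{F} places $F$ between $y^2$ and $x^2$ times this sum. For an isoscalar target we can also use $F\ge(x^2+y^2)\min(t_+,t_-)$ and $F\ge4xyW_L$ in Eq.~\eqref{isoband}. The results are
\begin{equation}
\Big(\frac{c-1}{c+1}\Big)^2\le\frac{F'}{F}\le\Big(\frac{c+1}{c-1}\Big)^2\quad\text{(any target)},\qquad
-\frac{2}{c^2+1}\le\frac{F'}{F}-1\le\frac{2}{c^2-1}\quad\text{(isoscalar)}.
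\end{equation}
The ambiguity is thus at most of first order in $q_3/E$ in general, and of second order for an isoscalar target. The data-dependent limits \eqref{ends} and \eqref{isoband} can be much narrower.

\section{Experimental details and benchmark}
\label{sec3}

The theorems take the muon cross section as input. To show their size we take that input from quasi-elastic scattering on a free nucleon \cite{LS}. Only the input is modeled, since the competing tensor remains arbitrary. With $\tau=Q^2/4m_N^2$, and dropping a common factor that includes $\delta(\omega-Q^2/2m_N)$,
\begin{equation}
t_\pm=2\big(\sqrt{1+\tau}\,G_A\pm\sqrt\tau\,G_M\big)^2,\quad W_L=G_E^2,\quad W_S=\frac{G_A^2\,m_\pi^4}{(Q^2+m_\pi^2)^2},\quad W_{LS}=0 .
\end{equation}
In this normalization $d\sigma_e/dQ^2=G_F^2|V_{ud}|^2Q^2F/8\pi E^2$, and $t_+\leftrightarrow t_-$ for antineutrinos. In GeV units we use $G_E=(1+Q^2/0.71)^{-2}$, $G_M=4.706\,G_E$, $G_A=g_A(1+Q^2)^{-2}$, $g_A=1.27$, $m_N=0.939$, $m=0.10566$ and $m_\pi=0.13957$. Table~\ref{tab1} lists the inputs, from which $M_\pm=t_\pm+u_\pm$ and $Y=t_0-u_+-u_-$. Table~\ref{tab2} lists the resulting intervals.

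\begin{table}[htp]
\caption{Benchmark inputs for neutrinos.}
\label{tab1}
\begin{tabular}{c|c|c|c|c|c}
\hline\hline
$Q^2$ (GeV$^2$)&$\lambda$&$t_+$&$t_-$&$t_0$&$u_+=u_-$\\ \hline
0.025&0.4466&5.011&1.423&3.483&0.5140\\
0.05&0.2233&5.439&0.9006&3.047&0.1934\\
0.1&0.1116&5.599&0.4150&2.361&0.06917\\
0.2&0.05582&5.049&0.1007&1.482&0.02103\\
0.3&0.03721&4.269&0.02186&0.9768&0.009166\\
0.4&0.02791&3.549&0.00249&0.6696&0.004697\\
0.6&0.01861&2.450&0.00225&0.3452&0.001610\\
\hline\hline
\end{tabular}
\end{table}

\begin{table}[htp]
\caption{Reduced cross sections and the full range of their relative change, in percent, over all nuclear models with the benchmark muon cross sections.}
\label{tab2}
\begin{tabular}{c|cc|cc|cc|cc}
\hline\hline
&\multicolumn{4}{c|}{$E=0.6$ GeV, isoscalar, Eq.~\eqref{isoband}}&\multicolumn{4}{c}{$E=2.5$ GeV, general, Eq.~\eqref{ends}}\\
$Q^2$&$F$&range&$\bar F$&range&$F$&range&$\bar F$&range\\ \hline
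0.025&152.8&$[-0.93,0.11]$&126.0&$[-1.13,0.13]$&2506&$[-3.44,1.20]$&2393&$[-1.29,3.40]$\\
0.05&76.36&$[-1.18,0.03]$&52.71&$[-1.71,0.05]$&1196&$[-4.64,0.96]$&1095&$[-1.12,4.50]$\\
0.1&36.96&$[-1.12,0.01]$&18.42&$[-2.25,0.02]$&539.2&$[-2.42,0.63]$&459.2&$[-0.82,2.33]$\\
0.2&16.18&$[-0.62,0.00]$&4.412&$[-2.28,0.01]$&215.1&$[-0.99,0.27]$&162.4&$[-0.42,0.97]$\\
0.3&9.079&$[-0.24,0.00]$&1.335&$[-1.64,0.01]$&113.6&$[-0.50,0.11]$&77.6&$[-0.18,0.52]$\\
0.4&5.652&$[-0.04,0.00]$&0.406&$[-0.61,0.01]$&67.7&$[-0.27,0.02]$&42.3&$[-0.04,0.32]$\\
0.6&2.585&$[-0.09,0.00]$&0.013&$[-17,0.04]$&29.2&$[-0.20,0.03]$&15.5&$[-0.07,0.24]$\\
\hline\hline
\end{tabular}
\end{table}

Integrated values below use the trapezoidal rule on these nodes and on $Q^2=0$, where $Q^2F\to4E^2(1+g_A^2)$ and $Q^2(F'-F)\to0$. They are quadrature estimates over $Q^2\le0.6$~GeV$^2$.

\begin{itemize}

\item \textbf{T2HK:} The flux peaks at 0.6~GeV, where quasi-elastic scattering dominates. Oxygen is isoscalar, so we use Theorem 3. The hydrogen in water would be treated with Theorem 2. The large antineutrino entry in the last row lies next to the backward limit, where the cross section nearly vanishes.

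In GeV$^4$, we find $\int Q^2F\,dQ^2\simeq1.65$, $\int Q^2\bar F\,dQ^2\simeq0.52$ and $\int Q^2t_-\,dQ^2\simeq0.0086$. The upward change peaks below the first node, so we bound it analytically. Equation~\eqref{isoband} gives $F'-F\le2$ for $Q^2\le m^2$ and $F'-F\le2\lambda W_S$ above that. Hence
\begin{equation}
\int Q^2(F'-F)\,dQ^2\le m^4+\frac{2g_A^2m^2m_\pi^4}{m^2+m_\pi^2}=5.7\times10^{-4}\ {\rm GeV}^4 .
\end{equation}
The relative changes of the integrated cross sections are then confined to about
\begin{equation}
\sigma_{\nu_e}:\ [-0.5,+0.04]\%,\qquad \sigma_{\bar\nu_e}:\ [-1.7,+0.12]\%,\qquad \sigma_{\nu_e}/\sigma_{\bar\nu_e}:\ [-0.1,+1.2]\%.
\label{hk}
\end{equation}
The last interval uses the fact that both cross sections shift by the same amount.

\item \textbf{DUNE:} The flux peaks near 2.5~GeV. Argon is not isoscalar, so we use Theorem 2 for each beam separately. Every row satisfies the conditions for Eq.~\eqref{ends}. The integrated ranges are about
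\begin{equation}
\sigma_{\nu_e}:\ [-1.5,+0.4]\%,\qquad \sigma_{\bar\nu_e}:\ [-0.5,+1.7]\%.
\label{dune}
\end{equation}
Theorem 2 applies equally to the resonant and deep-inelastic events that dominate at DUNE, but the numbers in Eq.~\eqref{dune} do not. The intervals are wider where $c$ is small and both transverse responses are large.

\end{itemize}

\section{Sensitivity studies}
\label{sec4}

We use the Poisson statistic with pulls, as in Ref.~\cite{Devi}. Let $O_i>0$ be the true expected count in bin $i$. Let $T_i(\theta,\xi)>0$ be the test count for oscillation parameters $\theta$ and pulls $\xi$. Then
\begin{equation}
\chi^2(\theta,\xi)=\sum_i2\Big[T_i-O_i-O_i\ln\frac{T_i}{O_i}\Big]+\Pi(\theta,\xi),\qquad Z=\inf_{\theta\in H,\;\xi}\sqrt{\chi^2}.
\end{equation}
Here $\Pi\ge0$ collects the pull terms and priors, and $H$ is the hypothesis to be rejected. The sum may run over DUNE, T2HK or both.

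\textbf{Theorem 4.} \emph{Let $(O,T)$ and $(O',T')$ be two analyses with the same $\Pi$ and $H$. Put $g_i=O'_i/O_i$ and $g=\min(1,\min_ig_i)$. Suppose that $|\ln(T'_i/g_iT_i)|\le\eta_i$ for all allowed $(\theta,\xi)$, and let $\eta=\max_i\eta_i$. Then}
\begin{equation}
Z'\ge e^{-\eta/2}\sqrt g\;Z-B,\qquad B=\Big(\sum_i\eta_i^2\,O'_i\Big)^{1/2}.
\label{floor}
\end{equation}

\emph{Proof.} Consider one bin and put $\rho=\ln(T/O)$. Let $z$ be the signed root of its contribution, so that $z^2=2O(e^\rho-1-\rho)$ and $z\,dz/d\rho=O(e^\rho-1)$.

For $\rho\ge0$ we have $z^2\ge O\rho^2$, and so $O(e^\rho-1)=z^2/2+O\rho\le z^2/2+\sqrt O\,|z|$. For $\rho<0$ we have $z^2\ge O(1-e^\rho)^2$, because the difference vanishes at $\rho=0$ and has derivative $-2O(1-e^\rho)^2$. In both cases
\begin{equation}
|dz/d\rho|\le\sqrt O+|z|/2 .
\end{equation}

Now fix $(\theta,\xi)$ and keep the true counts at $O'_i$. Move $\ln T_i$ linearly from $\ln T'_i$ at $s=0$ to $\ln(g_iT_i)$ at $s=1$. Let $R(s)$ be the Euclidean norm of the vector $(z_1,z_2,\dots,\sqrt\Pi)$. The triangle inequality gives $dR/ds\le B+\eta R/2$ almost everywhere. Integrating, $R(1)\le e^{\eta/2}[R(0)+B]$.

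At one end $R(0)^2=\chi'^2$. At the other, each bin contributes $g_i$ times its share of $\chi^2$, so $R(1)^2\ge g\chi^2$. Thus $\sqrt{\chi'^2}\ge e^{-\eta/2}\sqrt{g\chi^2}-B$ at every $(\theta,\xi)$. Taking the infimum proves the claim. $\square$

The coefficient of $B$ cannot be reduced. For a single bin with $O'=T'=O$, $T=Oe^\eta$ and $\Pi=0$, we have $Z'=0$ and $Z/B\to1$ as $\eta\to0$.

Section~\ref{sec2} supplies the $\eta_i$. Among models with the same muon cross sections, the muon contribution to every bin is unchanged. The $\nu_e$ contribution is an integral of $F$ against a nonnegative weight, so it lies between the integrals of $F_{\min}$ and $F_{\max}$. Neutral-current and $\nu_\tau$ backgrounds are left to the pulls. Let $\epsilon_i$ bound the resulting logarithmic change of the counts in bin $i$, and let $\epsilon=\max_i\epsilon_i$. If the detector response depends only on $E$, as in Ref.~\cite{Devi}, one may take for $\epsilon_i$ the largest allowed $|\ln(\sigma'_e/\sigma_e)|$ among the energies that feed the bin.

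\subsection{CP violation sensitivity with DUNE and T2HK}

Take $H=\{\delta_{CP}=0,\pi\}$. Let $Z_0$ be the sensitivity when the true nuclear model is known. Let $Z_{\rm all}$ be the sensitivity when the fit may choose any nuclear model with the same muon cross sections. Applying Theorem 4 with $O'=O$ to each such model gives
\begin{equation}
Z_0\;\ge\;Z_{\rm all}\;\ge\;e^{-\epsilon/2}Z_0-\Big(\sum_i\epsilon_i^2\,O_i\Big)^{1/2}.
\label{cp}
\end{equation}
This holds for every true $\delta_{CP}$ and needs no prior on the nuclear model.

As an illustration, assign the peak-energy benchmark limits to all bins. For T2HK we take a round figure of 2500 events in each appearance sample, and Eq.~\eqref{hk} gives $B\simeq0.9$. For DUNE we take the 2300 electron-like events of Ref.~\cite{Hackett}, and Eq.~\eqref{dune} gives $B\simeq0.8$. In both cases $Z_{\rm all}\gtrsim0.99\,Z_0-0.9$. The losses of $3\sigma$ and $4\sigma$ in Ref.~\cite{PU} refer to different assumptions, namely present data and no universality. Equation~\eqref{cp} shows what is guaranteed once universality and precise muon data are supplied, with no $\nu_e$ measurement.

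The shape of the deformation is restricted as well. Consider the events with $\omega+q_3\le2E_0$. For $E\ge E_0$ their kinematic domain does not depend on $E$, and $F'-F$ is affine in $E$ by Eq.~\eqref{main}. Equation~\eqref{FM} then gives, exactly,
\begin{equation}
\sigma'_e(E)-\sigma_e(E)=\frac{\alpha}{E}+\frac{\beta}{E^2}\qquad(E\ge E_0).
\end{equation}
For this sample, two bounded constants per beam replace the free function of Ref.~\cite{PU}. For an isoscalar target $\alpha=0$, and $\beta$ is common to both beams.

\subsection{Mass hierarchy sensitivity}

Take $H$ to be the wrong hierarchy. Equation~\eqref{cp} holds unchanged. Theorem 4 also covers the comparison made in Refs.~\cite{Devi,PuhanEtAl}, where changing the generator changes both the true and the test counts.

Suppose first that each bin is rescaled as a whole, $T'_i=g_iT_i$. This is the limit of narrow bins and negligible backgrounds. Then $\eta=0$, and using the theorem in both directions gives
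\begin{equation}
\sqrt{\min(1,\min_ig_i)}\;\le\;\frac{Z'}{Z}\;\le\;\sqrt{\max(1,\max_ig_i)} .
\end{equation}
In this limit a change of generator acts as a bin-by-bin change of exposure. Its effect is proportional to $Z$, which is consistent with the largest difference in Ref.~\cite{Devi} occurring for the hierarchy at DUNE.

If the two generators agree on the muon cross sections, then $|\ln g_i|\le\epsilon_i$, and $Z'/Z$ lies between $e^{-\epsilon/2}$ and $e^{\epsilon/2}$. For $\epsilon=1.7\%$, a $20\sigma$ sensitivity moves by less than $0.2\sigma$. With arbitrary smearing and backgrounds we may take $\eta_i=2\epsilon_i$, which gives
\begin{equation}
Z'\ge e^{-3\epsilon/2}Z-2\Big(\sum_i\epsilon_i^2\,O'_i\Big)^{1/2}.
\end{equation}

\subsection{Octant sensitivity}

Take $H$ to be the wrong octant. Equation~\eqref{cp} again holds, and the asymmetry of the allowed interval lets us sharpen it. Let $\epsilon_i^+$ and $\epsilon_i^-$ bound the logarithmic increase and decrease of $T_i$.

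The contribution of a bin grows as $T_i$ moves away from $O_i$. Changes in that direction can therefore be undone without raising $\chi'^2$. The proof of Theorem 4 then gives, at each $(\theta,\xi)$,
\begin{equation}
\sqrt{\chi'^2}\ge e^{-\epsilon/2}\sqrt{\chi^2}-\Big[\sum_{T_i<O_i}(\epsilon_i^+)^2O_i+\sum_{T_i>O_i}(\epsilon_i^-)^2O_i\Big]^{1/2}.
\end{equation}

If the higher octant is true, a lower-octant test point typically predicts too few appearance events. Wherever it does so in all appearance bins, only $\epsilon_i^+$ enters the last term. For the T2HK illustration, Eq.~\eqref{hk} then makes that term smaller than $0.07$, compared with $0.9$ in the opposite case.

\section{Summary and conclusions}
\label{sec5}

We have replaced the comparison of selected generators by statements that hold for all nuclear models. The $\nu_e$ cross section is exactly one spin component of the $\nu_\mu$ cross section at the energy $E(1+m^2/Q^2)$. Unpolarized muon data determine it up to the two bounded parameters of Eq.~\eqref{main}, or one parameter for an isoscalar target. These limits are optimal, since every point within them is realized by a positive covariant tensor. They can be narrowed only by further information, such as $\nu_e$ data, the muon polarization or dynamical constraints on the weak current. Equation~\eqref{floor} converts them into lower bounds on the CP, hierarchy and octant sensitivities.

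The results have three limitations. First, QED radiative corrections \cite{Tomalak} and Coulomb distortion depend on flavor and must be applied separately, as must isospin breaking in Theorem 3. Second, Theorems 2 and 3 take the energy-resolved muon cross section as known. With finite errors one must take the union of the intervals over the allowed $M_\pm$ and $M_0$, which may widen them appreciably. Third, the percentages refer to a free-nucleon benchmark at the peak energies and are not forecasts for argon or water. Such forecasts require inserting measured muon cross sections into the formulas above, for which the tagged beam considered in Ref.~\cite{PU} would be well suited.

\end{document}
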